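\documentclass[11pt]{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\opt}{\textsc{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\rlf}{\textbf{RLF}}
\newcommand{\lf}{\textbf{LF}}
\newcommand{\ssfw}{\textbf{SSF-W}}
\newcommand{\ssfd}{\textbf{SSF-D}}

\begin{document}
\title{A Short Proof for Online Broadcast Scheduling\\ to Minimize the Maximum Delay Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Chekuri and Moseley proved that the maximum delay factor in online
  broadcast scheduling admits an $O(1/\eps^2)$-competitive algorithm,
  with speed $2+\eps$ for unit-sized pages and speed $4+\eps$ for
  arbitrary pages. We give a one-page proof that covers both cases
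  together and needs only speed $1+\eps$. The algorithm rounds the
  current delay factor of each request down to a power of a constant,
  serves the largest, and breaks ties by shortest slack. It has no
  adaptive waiting rule, and its analysis is a single counting lemma
  about one fixed threshold. A few more lines derive the original
  bounds for the algorithm of Chekuri and Moseley from the same lemma.
\end{abstract}

\section{Introduction}
A broadcast server stores a collection of pages, and one transmission
of a page serves every client that is waiting for it. Finitely many
requests $J_1,J_2,\ldots$ are revealed online. Request $J_i$ names a
page and has an arrival time $a_i$ and a deadline $d_i>a_i$; its {\em
  slack} is $S_i=d_i-a_i$. Page $p$ has size $\ell_p$, so a server of
speed $s$ needs time $\ell_p/s$ to send it. Pages are received
sequentially: $J_i$ can {\em use} a transmission of its page only if
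that transmission starts at or after $a_i$. The finish time $f_i$ is the
first time at which such a transmission is completed. The objective is
to minimize the {\em maximum delay factor}
\[
  \alpha=\max\Bigl\{1,\ \max_i \frac{f_i-a_i}{S_i}\Bigr\}.
\]
Let $\alpha^*$ be its value in an optimal offline schedule \opt\ of
speed $1$. An online algorithm is $s$-speed $r$-competitive
\cite{KP00} if at speed $s$ it always achieves $\alpha\le r\alpha^*$.

\medskip
\noindent {\bf Motivation:} The delay factor was proposed by Chang et
al.\ \cite{CEGK08} as a measure for soft deadlines. Chekuri and Moseley
\cite{CM09} showed that no constant competitive ratio is possible at
speed $1$. Their main theorem says that, for $\eps\in(0,1]$, the ratio
$O(1/\eps^2)$ is achievable with speed $2+\eps$ for unit-sized pages,
without preemption, and with speed $4+\eps$ for arbitrary pages, with
preemption. Their algorithm \ssfw\ holds each request back for a time
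that depends on the algorithm's own delay factor. The waiting threshold
therefore moves with the very quantity one is trying to bound. We show
that the theorem can be proved without this feedback.

\medskip
\noindent {\bf Results:} We analyze a priority rule, \rlf\ (rounded
longest first), and obtain the following for every $\eps>0$.
\begin{itemize}
\item For unit-sized pages, non-preemptive \rlf\ is $(1+\eps)$-speed
  $(1+2/\eps)^2$-competitive.
\item For arbitrary pages, preemptive \rlf\ is $(1+\eps)$-speed
  $(1+3/\eps)^2$-competitive.
\end{itemize}
These bounds contain the theorem of \cite{CM09}; at speeds $2+\eps$ and
$4+\eps$ they give ratios below $9$ and $4$ respectively. We also recover
the statements of \cite{CM09} about \ssfw\ itself.

The idea is to let every power of a constant $K$ act as a guess for
$\alpha^*$, with larger guesses taking priority. Guesses that are too
small cannot get in the way of the first one that is large enough. The
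analysis looks at that guess alone and shows that the next one is
never reached.

\medskip
\noindent {\bf Related Work:} The closest work, and the simplest
earlier proof we know, is by Chekuri, Im and Moseley \cite{CIM09}. They
reanalyzed a variant of \ssfw\ and lowered the two speeds to $1+\eps$
and $2+\eps$. Their journal paper \cite{CIM12} develops
$(1+\eps)$-speed algorithms further, and we claim no novelty for this
speed, for either kind of page. They also proved that \lf, which serves
the request with the largest current delay factor, is not
$O(1)$-competitive at any constant speed, and they explained \ssfw\ as a
compromise between \lf\ and shortest slack first \cite{CIM09}. Our rule
makes the same compromise by the standard device of geometric rounding.

Two ideas in our proof are borrowed. From \cite{CM09} we take the
comparison of volumes, based on the fact that \opt\ cannot merge
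transmissions made for requests that have waited long enough. From
\cite{CIM09} we take the use of a maximal interval.

The savings are in the remaining steps. The proof in \cite{CIM09} must
control a moving threshold from above and below. It works with three
scales $\alpha^*,c\alpha^*,c^2\alpha^*$, and for unit-sized pages it
needs three lemmas (on merging, interval length and arrival times)
before the final count. Our threshold does not move. Our interval is
defined by the requests that are waiting, rather than by those being
served, so the bounds on its length and on arrival times are immediate.
Finally, both \cite{CM09} and \cite{CIM09} treat varying page sizes by
a second analysis that doubles the speed. Here varying sizes change
only one boundary term.

\medskip
\noindent
Section~\ref{sec:main} contains the entire proof, and
Section~\ref{sec:ssfw} applies it to \ssfw. Appendix~\ref{sec:doubling},
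which is not needed for either, adapts the count to obtain the ratio
$O(1/\eps)$ with an algorithm that does not know $\eps$.

\medskip
\noindent {\bf Notation:} Request $J_i$ is {\em alive} at the times
$u\in[a_i,f_i)$, and its {\em ratio} at such a time is $(u-a_i)/S_i$.
These terms always refer to the online schedule. We treat two settings
together, and they differ in a constant $\gamma$. For unit-sized pages
without preemption, $\gamma=2$ and the {\em decision times} are the
times at which the server is free. For arbitrary pages with preemption,
$\gamma=3$ and every time is a decision time.

\section{Broadcast Scheduling}
At a decision time, each algorithm we consider either idles or {\em
  selects} an alive request. If that request can use a partly completed
transmission, the server continues it. Otherwise the request {\em
  starts} a new transmission, and any partial transmission of the same
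page is abandoned. So each page has at most one partial transmission.
Once a request can use a partial transmission, it can also use any that
replaces it, and hence never starts one afterwards. In particular,
\begin{equation}\label{eq:start}
  \parbox{0.85\textwidth}{a request that starts a transmission of page
    $p$ arrived after all earlier transmissions of $p$ were started.}
\end{equation}

\subsection{A Competitive Algorithm for Unit and Varying Page Sizes}
\label{sec:main}
The algorithm has one parameter $K>1$.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\centerline{\textbf{Algorithm}: \rlf}
\begin{itemize}
\item The {\em level} of an alive request is the number of thresholds
  $K,K^2,K^3,\ldots$ that its ratio has reached.
\item At each decision time, select an alive request of highest level.
  Break ties by smallest slack, and then by index.
\end{itemize}
\end{minipage}}
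\end{center}

Given a number $\lambda$, call a request {\em late} when it is alive
and its ratio is at least $\lambda$. The lemma says that if late
requests are served in order of slack, then none of them gets much
later.

\begin{lemma}\label{lem:count}
  Fix $\lambda>\alpha^*$, a time $T$, and an algorithm with speed
  $s>1$. Suppose that whenever a request $J_i$ is late at a decision
  time before $T$, the algorithm
  \begin{itemize}
  \item[(a)] selects a request of slack at most $S_i$, and
  \item[(b)] starts a transmission only for a request that \opt\ has
    already finished.
  \end{itemize}
  Then every request $J_k$ with $f_k\ge T$ satisfies
  $T-a_k<\bigl(1+\frac{\gamma}{s-1}\bigr)\lambda S_k$.
\end{lemma}

\begin{proof}
  Write $S=S_k$. We may assume $T>a_k+\lambda S$. Let $I=[t,T)$ be the
  longest interval ending at $T$ such that at each of its times some
  request of slack at most $S$ is late. Because of $J_k$ we have $t\le
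  a_k+\lambda S$. By (a), the server is busy throughout $I$ and selects
  only requests of slack at most $S$. Each of these arrived at or after
  $t-\lambda S$, since otherwise it would be late just before $t$ and
  $I$ could be extended. We split the volume $s|I|$ sent during $I$ in
  two.

  {\em Transmissions started in $I$.} If $J_i$ starts one at time $b$,
  then by (b) \opt\ sends the whole of that page within $[a_i,b]$.
  These intervals lie in $[t-\lambda S,T)$, and by \eqref{eq:start}
  those belonging to the same page are disjoint. So these transmissions
  have total size at most $|I|+\lambda S$.

  {\em Transmissions started before $t$ and continued in $I$.} Without
  preemption there is at most one, and its size is $1\le\alpha^*S<\lambda
  S$ because \opt\ needs a unit of time to serve $J_k$. With preemption
  they belong to distinct pages, and each is continued for a request of
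  slack at most $S$ that arrived in $[t-\lambda S,t)$. Then \opt\ sends
  all these pages within $[t-\lambda S,t+\alpha^*S]$, so their total
  size is less than $2\lambda S$.

  Adding the two parts gives $s|I|<|I|+\gamma\lambda S$. Hence
  $T-a_k\le\lambda S+|I|<\bigl(1+\frac{\gamma}{s-1}\bigr)\lambda S$.
\end{proof}

\begin{theorem}\label{thm:main}
  For every $\eps>0$, \rlf\ with $K=1+\gamma/\eps$ is $(1+\eps)$-speed
  $K^2$-competitive for the maximum delay factor. Here $\gamma=2$ for
  unit-sized pages without preemption, and $\gamma=3$ for arbitrary
  pages with preemption.
\end{theorem}

\begin{proof}
  Let $\lambda$ be the first of $K,K^2,\ldots$ that exceeds $\alpha^*$.
  Since $\alpha^*\ge1$ we have $\lambda\le K\alpha^*$, so it suffices to
  show that $f_k<a_k+K\lambda S_k$ for all $k$. Suppose not, and choose
  a violating $J_k$ for which $T=a_k+K\lambda S_k$ is smallest. Before
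  $T$ no alive request has ratio $K\lambda$ or more, so the late
  requests, whenever there are any, are exactly those of highest level.
  Thus \rlf\ selects a late request of smallest slack, and \opt\ has
  already finished this request because $\lambda>\alpha^*$.
  Lemma~\ref{lem:count} now gives $T-a_k<K\lambda S_k$, a contradiction.
\end{proof}

\begin{remark}
  The two extensions mentioned in \cite{CM09} have the same proof. If
  page sizes are within a factor $\rho$ of each other and there is no
  preemption, the one transmission started before $t$ has size less
  than $\rho\lambda S$, so we may take $\gamma=1+\rho$. For unit-sized
  pages on $m$ machines, regard a request as alive only until a
  transmission it can use starts. All machines are then busy during
  $I$, and every volume in the lemma is multiplied by $m$. The final
  transmission adds at most $1$ to the competitive ratio.
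\end{remark}

\subsection{Shortest Slack First with Waiting}
\label{sec:ssfw}
The theorems in \cite{CM09} are stated for \ssfw, which has a parameter
$c\in(0,1)$. Let $\alpha_u$ be the largest ratio reached by any request
up to time $u$, or $1$ if that is larger. An alive request is {\em
  eligible} at time $u$ if its ratio is at least $c\alpha_u$ or it has
been selected before. \ssfw\ selects an eligible request of smallest
slack.\footnote{This is the rule as it is analyzed in \cite{CM09}. The
  displayed definition there has a stray factor of the slack. As in
  that analysis, a page is restarted only for a request that cannot use
  its partial transmission.}

\begin{corollary}
  \ssfw\ is $s$-speed $(1/c^2)$-competitive whenever $s>1$ and
  $c\bigl(1+\frac{\gamma}{s-1}\bigr)\le1$. In particular, for
  $\eps\in(0,1]$ and $c=\eps/2$, it is $(4/\eps^2)$-competitive with
  speed $2+\eps$ for unit-sized pages and with speed $4+\eps$ for
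  arbitrary pages.
\end{corollary}

\begin{proof}
  Suppose that its maximum delay factor is
  $\alpha=(f_k-a_k)/S_k>\alpha^*/c^2$. Take $\lambda=c\alpha>\alpha^*$
  and $T=f_k$. If some request is late at time $u$, then
  $c\alpha\le\alpha_u\le\alpha$. So that request is eligible, which
  gives (a). A request that starts a transmission at time $u$ has not
  been selected before, so its ratio is at least $c\alpha_u\ge
  c^2\alpha>\alpha^*$, which gives (b). Lemma~\ref{lem:count} yields
  $\alpha<\bigl(1+\frac{\gamma}{s-1}\bigr)c\alpha\le\alpha$, a
  contradiction. For the last claim, note that
  $\frac\eps2+\frac{\eps}{1+\eps}\le1$ and
  $\frac\eps2\bigl(1+\frac3{3+\eps}\bigr)\le1$.
\end{proof}

\section{Concluding Remarks}
The two factors of $K$ in Theorem~\ref{thm:main} have separate causes.
One is the time needed to clear a backlog with $\eps$ spare speed. The
other comes from rounding $\alpha^*$ up to a power of $K$. The appendix
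removes the second factor, at the price of a less simple algorithm. That
algorithm has no parameter, which answers a question raised at the end of
\cite{CM09}. Can the ratio $O(1/\eps)$ also be achieved by a rule that,
like \rlf, looks only at the ages and slacks of the alive requests?

\appendix

\section{An Algorithm without a Parameter}
\label{sec:doubling}
Here we combine the count of Lemma~\ref{lem:count} with the familiar
technique of doubling a guess for the optimum (see, for example,
\cite{AAFPW97}). We are not aware of an earlier proof of the resulting
bound.

For $\mu\ge1$, the {\em $\mu$-window} of $J_i$ is $[a_i,a_i+\mu S_i]$.
For a set $X$ of requests, let $\ell(X)$ be the sum, over its members, of
the size of the page requested. Say that $X$ {\em refutes} $\mu$ if its
requests for any one page have disjoint $\mu$-windows, and all its
$\mu$-windows lie in an interval of length less than $\ell(X)$. If
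$\mu\ge\alpha^*$, then \opt\ sends the page of each request inside that
request's $\mu$-window, so no set refutes $\mu$. The existence of a
refuting set can be tested in polynomial time: for each interval from an
arrival to the end of a window, and for each page, greedily pick as many
disjoint windows inside the interval as possible.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\centerline{\textbf{Algorithm}: \ssfd}
\begin{itemize}
\item Begin with $\mu=1$. When $J_i$ arrives, double $\mu$ as long as
  some set of the requests seen so far refutes it. Then set $\mu_i=\mu$.
\item Request $J_i$ becomes eligible at the end of its {\em waiting
    interval} $[a_i,a_i+\mu_iS_i]$. At each decision time, select an
  eligible alive request of smallest slack, breaking ties by index.
\end{itemize}
\end{minipage}}
\end{center}

Let $\lambda$ be the final value of $\mu$. Either $\lambda=1$ or
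$\lambda/2$ was refuted, so $\lambda<2\alpha^*$.

\begin{lemma}\label{lem:load}
  Let $X$ be a set of requests of slack at most $S$ that arrive in an
  interval of length $L$. If its requests for any one page have disjoint
  waiting intervals, then $\ell(X)\le L+2\lambda S$.
\end{lemma}

\begin{proof}
  Let $X_\mu=\{J_i\in X:\mu_i=\mu\}$. The guess never decreases, so these
  sets arrive in consecutive intervals whose lengths $L_\mu$ add up to
  at most $L$. Since $X_\mu$ does not refute $\mu$, we have
  $\ell(X_\mu)\le L_\mu+\mu S$. Now sum over $\mu=1,2,4,\ldots,\lambda$.
\end{proof}

\begin{theorem}
  In both settings and for every $\eps>0$, \ssfd\ is $(1+\eps)$-speed
  $(2+12/\eps)$-competitive.
\end{theorem}

\begin{proof}
  Every request finishes, since each becomes eligible and starts at most
  one transmission. Consider a request $J_k$ of slack $S$ with
  $T=f_k>a_k+\lambda S$. Late requests are eligible, so (a) holds. The
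  first paragraph of the proof of Lemma~\ref{lem:count} uses only (a).
  It gives an interval $I=[t,T)$ with $t\le a_k+\lambda S$, during which
  the server is busy and selects only requests of slack at most $S$ that
  arrived at or after $t-\lambda S$.

  By \eqref{eq:start}, Lemma~\ref{lem:load} applies to the requests that
  start transmissions in $I$, with $L=|I|+\lambda S$. These transmissions
  therefore have total size at most $|I|+3\lambda S$. With preemption,
  the older transmissions continued in $I$ are continued for requests
  that name distinct pages and arrived in $[t-\lambda S,t)$, so
  Lemma~\ref{lem:load} bounds their total size by $3\lambda S$. Without
  preemption there is at most one, and its size is $1\le\lambda S$ because
  $\{J_k\}$ does not refute $\lambda$. Thus $(1+\eps)|I|\le|I|+6\lambda
  S$, and
  \[
    \frac{f_k-a_k}{S}\le\lambda+\frac{|I|}{S}
    \le\Bigl(1+\frac6\eps\Bigr)\lambda
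    <\Bigl(2+\frac{12}\eps\Bigr)\alpha^*. \qedhere
  \]
\end{proof}

\end{document}
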